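# $L_p$ sampling by a single angle test

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the $L_p$-sampling theorem of Jowhari, Sağlam and Tardos. The sampler rescales the input at random, multiplies it by a Gaussian matrix, and looks for a column nearly parallel to the result. It uses no CountSketch and no norm estimator, and one argument covers all $0<p<2$. The proof also gives more than the original theorem: zero relative error in $O(\varepsilon^{-p}\log^2 n\log(1/\delta))$ bits, including the random bits. Here $\varepsilon$ governs only the accuracy of the estimate of the sampled coordinate.

## 1. Introduction

A vector $x\in\mathbb Z^n$, initially zero, receives a stream of positive and negative integer updates. Its entries remain bounded by $\mathrm{poly}(n)$. Fix $0<p<2$ and $c\ge1$, and for $x\neq0$ put
$$w_i=|x_i|^p/\|x\|_p^p .$$
An *$L_p$ sampler with relative error $\nu$* outputs an index or FAIL. Conditioned on not failing, it outputs $i$ with probability $(1\pm\nu)w_i\pm O(n^{-c})$. It is called *perfect* if $\nu=0$.

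The main theorem of Jowhari, Sağlam and Tardos [JST, Theorem 1] gives a one-pass sampler with relative error $O(\varepsilon)$ and failure probability $\delta$. It also estimates the sampled coordinate to relative error $\varepsilon$, except with probability $n^{-c}$. It uses
$$O\big(\varepsilon^{-\max(1,p)}\log^2n\log(1/\delta)\big)$$
bits, with an extra factor $\log(1/\varepsilon)$ when $p=1$. We prove the following statement, which contains theirs.

**Theorem.** *Let $\varepsilon,\delta\in(0,1/2]$. There is a one-pass algorithm using $O(\varepsilon^{-p}\log^2n\log(1/\delta))$ bits, random bits included, that fails with probability at most $\delta$ on every $x\ne0$. Conditioned on not failing, it outputs a pair $(I,\tilde x)$ with*
$$\big|\Pr[I=i]-w_i\big|\le n^{-c}\ \text{ for all } i,\qquad \Pr\big[\,|\tilde x-x_I|>\varepsilon|x_I|\,\big]\le n^{-c}.$$

### Previous results

Monemizadeh and Woodruff [MW] gave the first approximate $L_p$ samplers. Andoni, Krauthgamer and Onak [AKO] improved them by precision sampling. The paper [JST] reached $\log^2 n$ bits and proved this optimal for constant $\varepsilon$ and $\delta$.

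Jayaram and Woodruff [JW] gave a perfect sampler using $O(\log^2n\,(\log\log n)^2\log(1/\delta))$ bits. The $\log\log n$ factors disappear if a random oracle is available. Their estimate of $x_I$, at error probability $n^{-c}$, costs a further $O(\min\{\varepsilon^{-2}\log^2n,\ \varepsilon^{-p}\log^3n\})$ bits. Swartworth, Woodruff and Zhou [SWZ] obtained perfect sampling with polylogarithmic update time, again with $\mathrm{poly}(\log\log n)$ factors in the space. Woodruff and Zhou [WZ] recently treated fast updates for $p=2$.

These perfect samplers need considerably longer analyses, based on exponential order statistics and pseudorandom generators for Fourier shapes. The simplest earlier proof of the full theorem of [JST] that we know is the original one. It combines:

- CountSketch, with its tail and sparse-approximation guarantees;
- an $L_p$ norm estimator;
- an $L_2$ norm estimator for the CountSketch residual;
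- large-deviation bounds for $k$-wise independent variables, with different parameters for $p<1$, $p=1$ and $p>1$.

### What is new

Our proof uses none of these components. Call a coordinate *dominant* if it exceeds the Euclidean norm of all the others. We rescale by Pareto variables, which are scale invariant. Consequently, given that a coordinate is dominant, the factor by which it dominates has the same law for every coordinate. A Gaussian angle test is sensitive only to this factor, so the test introduces no bias, however often it rejects. There is no need to know the norm or to show that rejection is rare.

The same observation makes derandomization easy, because the factor can be computed from one coordinate and one running sum.

The resulting bound improves the dependence on $\varepsilon$ in [JST] for $p\le1$. For constant $\varepsilon$ it removes the $(\log\log n)^2$ factor from [JW]. To our knowledge both improvements are new.

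Several ingredients are borrowed. Pareto scaling comes from priority and precision sampling [DLT, AKO], and the truncated second moment in Lemma 1 appears in [JST]. Duplicating coordinates, randomizing a threshold, and derandomizing the weights and the sketch separately come from [JW]. Dense Gaussian sketches are used for sampling in [SWZ]. Applying Nisan's generator to a linear sketch is due to Indyk [I]; see [JW, KPTW] for versions without a space overhead.

### Tools

We quote two general results. Throughout, $\|\cdot\|$ is the Euclidean norm.

**The $\chi^2$ tail bound** [W, Example 2.11]. If $g\sim\mathcal N(0,I_L/L)$ and $0<t<1$, then $\Pr\big[\,|\|g\|^2-1|\ge t\,\big]\le2e^{-Lt^2/8}$.

**Nisan's generator** [N]. For every constant $C$, a seed of $O(\log^2n)$ bits can be stretched to $n^C$ bits, each computable from the seed in $O(\log^2 n)$ space and polylogarithmic time, with the following guarantee. Let an automaton with at most $n^C$ states read the bits once, in order, using arbitrary position-dependent transitions. Then any $[0,1]$-valued function of its final state has expectation within $n^{-C}$ of its expectation on truly random bits.

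## 2. The sampler

If $\varepsilon^{-p}>n$, we can afford to store $x$ and sample directly. So assume $\varepsilon^{-p}\le n$.

Let $K=\Theta(n^c)$ be an even integer, with a large enough constant depending on $p$. Put
$$N=nK,\qquad \eta=\frac1{n^3K^2},\qquad L=\lceil512\ln(6/\eta)\rceil=O(\log n).$$
Constants hidden in probability estimates depend only on $p$.

Make $K$ copies of each coordinate, indexed by pairs $a=(i,k)\in[n]\times[K]$. A *Pareto* variable $\rho$ satisfies $\Pr[\rho>u]=u^{-p}$ for $u\ge1$. In particular, $\rho\ge1$.

> **One trial.**
>
> 1. Independently choose Pareto weights $\rho_a$, vectors $g_a\sim\mathcal N(0,I_L/L)$, and a threshold $\gamma$ uniform in $[\varepsilon/16,\varepsilon/8]$.
> 2. Put $z_a=x_i\rho_a$ for $a=(i,k)$. During the stream, maintain the linear sketch $y=\sum_a z_ag_a\in\mathbb R^L$.
> 3. At the end, compute for each $a$ in turn
> $$v_a=\frac{\langle y,g_a\rangle}{\|g_a\|^2},\qquad \theta_a=\frac{\|y-v_ag_a\|}{\|y\|}.$$
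> Say that $a$ *passes* if the denominators are nonzero and $\theta_a<\gamma$. Output $(i,\,v_a/\rho_a)$ for the first $a=(i,k)$ that passes. If none passes, output FAIL.

Thus $\theta_a$ is the sine of the angle between $y$ and $g_a$.

The algorithm runs $O(\varepsilon^{-p}\log(1/\delta))$ independent trials in parallel and returns the first output other than FAIL. Section 3 analyses it with exact, independent random variables. Section 4 implements each trial in $O(\log^2n)$ bits.

## 3. Analysis

Fix $x\neq0$ and define
$$s_a=\Big(\sum_{b\ne a}z_b^2\Big)^{1/2}>0,\qquad r_a=\frac{|z_a|}{s_a}.$$
Call $a$ *dominant* if $r_a>1$. At most one pair is dominant. Let $D_a=\Pr[r_a>1]$.

**Lemma 1 (the weights).**

*(a) For every $u\ge1$, we have $\Pr[r_a>u]=u^{-p}D_a$. That is, given that $a$ is dominant, $r_a$ is Pareto.*

*(b) There is a number $\lambda\ge(2-p)/8$ such that for every $i$,*
$$\lambda w_i\le\sum_{k}D_{(i,k)}\le(\lambda+4/K)\,w_i .$$

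*Proof.* Scaling $x$ does not change $r_a$, so assume $\|x\|_p=1$. Let $a=(i,k)$. Any other copy of $i$ shows that $s_a\ge|x_i|$. Since $s_a$ is independent of $\rho_a$, for $u\ge1$ we get
$$\Pr[r_a>u]=\Pr\big[\,|x_i|\rho_a>us_a\big]=u^{-p}\,w_i\,\mathbb E s_a^{-p}.\tag{1}$$
This proves (a).

For (b), let $S_k=\sum_{i\in[n],\,j\le k}z_{(i,j)}^2$ and $\varphi(k)=\mathbb E S_k^{-p/2}$. We have $S_{K-1}\le s_{(i,K)}^2\le S_K$. By (1) and the symmetry among copies,
$$K\varphi(K)\,w_i\le\sum_kD_{(i,k)}\le K\varphi(K-1)\,w_i.\tag{2}$$
Put $\lambda=K\varphi(K)$. Summing (2) over $i$ gives $\varphi(K)\le1/K$, since at most one pair is dominant. The same argument with $K/2$ copies gives $\varphi(K/2)\le2/K$.

If $X$ is an independent copy of $S_1$, then
$$\varphi(k-1)-\varphi(k)=\mathbb E\big[S_{k-1}^{-p/2}-(S_{k-1}+X)^{-p/2}\big].$$
These differences are nonincreasing in $k$, because $t^{-p/2}$ is convex and $S_k$ increases with $k$. The $K/2$ differences with $K/2<k\le K$ sum to at most $\varphi(K/2)\le 2/K$. So the last is at most $4/K^2$, and $K\varphi(K-1)\le\lambda+4/K$.

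It remains to bound $\lambda$ from below. For all $t>0$ we have $\Pr[|z_{(i,k)}|>t]\le w_it^{-p}$. Hence, for any $\tau>0$,
$$\Pr[S_K\ge\tau^2]\le\sum_a\mathbb E\min\Big(1,\frac{z_a^2}{\tau^2}\Big)\le K\int_0^1(\tau\sqrt t)^{-p}\,dt=\frac{2K}{(2-p)\tau^p}.$$
For $\tau^p=4K/(2-p)$ the right side is $1/2$. Therefore $\lambda\ge K\tau^{-p}/2=(2-p)/8$. ∎

**Lemma 2 (the test).** *There is a function $f:[0,\infty)\to[0,1]$ such that the following hold for every fixed $z$ and $a$ with $s_a>0$.*

*(a) The pair $a$ passes with probability $f(r_a)$.*

*(b) Except with probability $\eta$, if $a$ passes then $a$ is dominant and $|v_a-z_a|\le\frac\varepsilon2|z_a|$. In particular, $f(r)\le\eta$ for $r\le1$.*

*(c) For $r>32/\varepsilon$, we have $f(r)\ge1-\eta$.*

*Proof.* Write $g=g_a$ and $y=z_ag+s_ah$. Then $h$ is distributed as $\mathcal N(0,I_L/L)$ and is independent of $g$. The test is unchanged when $y$ is divided by $\pm s_a$, and $h$ is symmetric. So we may replace $y$ by $r_ag+h$, which proves (a).

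By the $\chi^2$ bound, except with probability $\eta$, each of $\|g\|^2$, $\|h\|^2$ and $\|g+h\|^2/2$ is within $1/8$ of $1$. Assume this. Then $|\langle g,h\rangle|\le1/4$, so
$$\|\alpha g+\beta h\|^2=(1\pm\tfrac38)(\alpha^2+\beta^2)\quad\text{for all real }\alpha,\beta.$$
With $e_a$ the $a$-th unit vector, it follows that for every real $v$,
$$\tfrac1{\sqrt2}\,\|z-ve_a\|\le\|y-vg\|\le\sqrt2\,\|z-ve_a\|.\tag{3}$$

If $a$ passes, then (3) at $v=v_a$ and at $v=0$ gives
$$\|z-v_ae_a\|\le2\gamma\|z\|\le\tfrac\varepsilon4\|z\|.$$
So both $s_a$ and $|v_a-z_a|$ are at most $\frac\varepsilon4\|z\|$, while $|z_a|\ge\|z\|-s_a>\|z\|/2$. This proves (b).

If $r_a>32/\varepsilon$, then, because $v_a$ minimizes $\|y-vg\|$, (3) gives
$$\theta_a\le\frac{\|y-z_ag\|}{\|y\|}\le\frac{2s_a}{\|z\|}\le\frac2{r_a}<\gamma .$$
This proves (c). ∎

**Correctness of the sampler.** Let $\kappa=\mathbb Ef(\rho)$ for a Pareto variable $\rho$. Lemma 2(c) gives
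$$\kappa\ge(1-\eta)(\varepsilon/32)^p=\Omega(\varepsilon^p).$$
Say that $a$ *passes wrongly* if it passes and either is not dominant or has $|v_a-z_a|>\varepsilon|z_a|$. Lemma 1(a) and Lemma 2(b) give $\mathbb Ef(r_a)=\kappa D_a\pm\eta$. Hence, for every $a$,
$$\Pr[a\text{ passes}]=\kappa D_a\pm O(\eta),\qquad \Pr[a\text{ passes wrongly}]=O(\eta).\tag{4}$$
From here on, (4) is the only property of a trial that we use.

Except with probability $O(N\eta)$, no pair passes wrongly. In that case at most one pair passes, and if $a=(i,k)$ does, then $|v_a/\rho_a-x_i|\le\varepsilon|x_i|$. By Lemma 1(b), a trial therefore outputs index $i$ with probability
$$P_i=\kappa\,(\lambda\pm4/K)\,w_i\pm O(N\eta).\tag{5}$$
Since $\varepsilon^p\ge1/n$, we have $nN\eta=1/(nK)=O(\kappa/K)$. So a trial produces an output with probability
$$P=\sum_iP_i=\kappa\big(\lambda\pm O(1/K)\big)=\Omega(\varepsilon^p).$$
Thus $O(\varepsilon^{-p}\log(1/\delta))$ trials all fail with probability at most $\delta$.

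The first output is distributed as the output of one trial conditioned on not failing. Its index is $i$ with probability $P_i/P=w_i\pm O(1/K)$. Its estimate is inaccurate with probability $O(N\eta)/P=O(1/K)$. By the choice of $K$, both errors are at most $n^{-c}$.

## 4. A trial in $O(\log^2 n)$ bits

It remains to round the random variables and generate them from short seeds, while preserving (4). The numbers $D_a$ and $\kappa$ keep their values from Section 3. Hats denote rounded quantities, with $\hat z_a=x_i\hat\rho_a$. In a rounded trial, "dominant" and "wrongly" refer to $\hat z$.

### Rounding

Write each of the at most $(L+2)N$ scalar random variables as $F^{-1}(U)$, where $F$ is its distribution function and $U$ is uniform on $[0,1]$. Clip $U$ to $[1/B,1-1/B]$, where $B=(L+2)N/\eta$. Except with probability $2\eta$, clipping changes nothing.

On this interval, $F^{-1}$ and its derivative are bounded by $\mathrm{poly}(n)$. So for any $\Delta=1/\mathrm{poly}(n)$, the first $O(\log n)$ bits of $U$ determine an $O(\log n)$-bit fixed-point number within $\Delta$ of the clipped variable. Bisection and power series compute it in $O(\log^2n)$ space. We keep $\hat\rho_a\ge1$.

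**Lemma 3.** *For a small enough $\Delta=1/\mathrm{poly}(n)$:*

*(a) For every fixed value of $\hat z$, the pair $a$ passes the rounded test with probability $f(\hat r_a)\pm O(\eta)$, and passes wrongly with probability $O(\eta)$.*

*(b) $\mathbb Ef(\hat r_a)=\mathbb Ef(r_a)\pm O(\eta)$.*

*Proof.* Compare the rounded test on $\hat z$ with the exact test on $z^*$. For (a) take $z^*=\hat z$, and for (b) take $z^*=z$. In both cases $\|z^*\|\ge1$, since $x$ is a nonzero integer vector.

Except with probability $3\eta$, nothing is clipped and the $\chi^2$ event in Lemma 2 holds for $z^*$. Then all entries are bounded by $\mathrm{poly}(n)$, and $\|g_a\|^2,\|y\|^2\ge1/2$. Rounding therefore moves $v_a$, $\theta_a$ and $\gamma$ by at most $\Delta\cdot\mathrm{poly}(n)$. This polynomial does not depend on $\Delta$, so we can make the movement at most $\varepsilon\eta$.

The two verdicts can now differ only if $|\theta_a-\gamma|\le2\varepsilon\eta$. This has probability at most $64\eta$, since $\gamma$ is independent of $\theta_a$ and uniform on an interval of length $\varepsilon/16$.

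For (a), apply Lemma 2 to $\hat z$. A dominant pair has $|\hat z_a|\ge1$, so the extra error $\varepsilon\eta$ in $v_a$ is at most $\frac\varepsilon2|\hat z_a|$.

For (b), the comparison shows that $a$ passes the rounded test with overall probability $\mathbb Ef(r_a)\pm O(\eta)$. By (a), this probability is also $\mathbb Ef(\hat r_a)\pm O(\eta)$. ∎

### Short seeds

Store $\hat\gamma$ explicitly. Use Nisan's generator with error $\eta$ and two independent seeds. One generates the $L\times N$ matrix with columns $\hat g_a$, listed row by row. The other generates the weights. Since (4) concerns one pair at a time, fix $a$.

*The matrix.* Fix $\hat z$ and $\hat\gamma$. Whether $a$ passes, and whether it passes wrongly, are determined by the three numbers
$$\|\hat y\|^2,\qquad \|\hat g_a\|^2,\qquad \langle\hat y,\hat g_a\rangle .$$
An automaton with $\hat z$ built in computes them by reading the matrix once. It stores these three running sums, a partial sum for the current entry of $\hat y$, and the current entry of $\hat g_a$. This takes $O(\log n)$ bits, that is, $\mathrm{poly}(n)$ states. So Lemma 3(a) remains true with the pseudorandom matrix, for every $\hat z$.

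*The weights.* The number $f(\hat r_a)$ is determined by $\hat z_a$ and $\sum_{b\ne a}\hat z_b^2$. An automaton with $x$ built in computes both in $O(\log n)$ bits by reading the weights once. So pseudorandom weights change $\mathbb Ef(\hat r_a)$ by at most $\eta$, and Lemma 3(b) remains true.

Now average Lemma 3(a) over the pseudorandom weights. The pair $a$ passes wrongly with probability $O(\eta)$, and passes with probability
$$\mathbb Ef(\hat r_a)\pm O(\eta)=\mathbb Ef(r_a)\pm O(\eta)=\kappa D_a\pm O(\eta).$$
This is (4).

A trial stores two seeds of $O(\log^2n)$ bits, the threshold, and $L=O(\log n)$ counters of $O(\log n)$ bits each. It regenerates weights and matrix entries from the seeds as needed. Each trial thus uses $O(\log^2n)$ bits, and the Theorem follows. ∎

**Remark on time.** Like [JST, Theorem 1], our theorem bounds space only. An update takes $K\,\mathrm{polylog}(n)$ time per trial, which is polynomial in $n$, as in [JW]. However, the term $4/K$ in (5) is a relative error. If relative error $O(\varepsilon)$ suffices, as in [JST], take $K=\Theta(1/\varepsilon)$ and let $\eta$ be a small enough inverse polynomial. The same proof then gives the same space bound, with update time $\varepsilon^{-1}\mathrm{polylog}(n)$ per trial.
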